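# The min-max barrier of a Riemannian torus: sharp continuity and minimal hypersurfaces in gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a codimension-one integer homology class $r$ of a Riemannian $n$-torus, let $\Delta W_r$ be its min-max width minus its stable norm. For every $n\ge2$ we show that $\Delta W_r$ is a Lipschitz function of the order that $r$ induces on $\mathbb Z^n$, and that this modulus is optimal. In particular, $\Delta W_r$ converges at every totally irrational direction, as conjectured by Nguyen. We compute all its limits, in all directions: each is the largest mountain-pass height of a gap in an associated lamination. For $3\le n\le7$ and every smooth metric, we also construct a non-minimizing minimal hypersurface in each gap of an irrational lamination.

## 1. Introduction and main results

Let $g$ be a smooth metric on $\mathbb T^n=\mathbb R^n/\mathbb Z^n$, $n\ge2$. The theory of Moser [Mo] and Bangert [B], in its parametric form [AB, CL, CGN], attaches to each nonzero $\alpha\in H_{n-1}(\mathbb T^n,\mathbb R)\cong\mathbb R^n$ a family $\mathcal M_\alpha$ of plane-like area-minimizing hypersurfaces of $\mathbb R^n$. The most periodic members form a lamination $\mathcal M(\alpha)$, which may have gaps.

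For twist maps, Mather [M1] detected gaps by the difference of action between minimax and minimizing periodic orbits. Nguyen [N] introduced the corresponding quantity for hypersurfaces,
$$\Delta W_r=\omega(r)-S(r),$$
where $\omega(r)$ is the Almgren–Pitts width of the integer class $r$ and $S(r)$ is its stable norm.

Suppose that $3\le n\le7$ and that $\alpha$ is *totally irrational*, that is, $\alpha^\perp\cap\mathbb Z^n=\{0\}$. The main theorem of [N] says that $\mathcal M_\alpha$ is a foliation if and only if $\Delta W_{r_k}\to0$ along one, or equivalently every, sequence $r_k$ converging to $\alpha$ in direction. Nguyen conjectured that the limit exists also when there are gaps, and asked for a modulus of continuity depending only on the metric [N, §10.1].

We answer both questions, for all dimensions and directions. The natural domain of the barrier is the following space.

**Definition 1.1.** For $\alpha\in\mathbb R^n\setminus\{0\}$ and $z\in\mathbb Z^n$, let $\sigma_\alpha(z)=\operatorname{sign}(\alpha\cdot z)\in\{-1,0,1\}$. An *order* is a pointwise limit of functions $\sigma_r$ with $r\in\mathbb Z^n$ primitive. The orders form a compact metric space $\mathcal O$, with
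$$d(\sigma,\sigma')=\big(\min\{|z|:\sigma(z)\ne\sigma'(z)\}\big)^{-1}.$$
We say that $\sigma$ *lies over* $\alpha$ if $\sigma(z)=1$ whenever $\alpha\cdot z>0$.

Every $\sigma_\alpha$ is an order, because finitely many sign conditions satisfied by $\alpha$ define a relatively open rational cone. Every order lies over exactly one direction. Put
$$\Lambda=\int_{\mathbb T^n}\max\{|v|:v\in T_x\mathbb T^n,\ |v|_g=1\}\,dV_g(x),$$
where $|v|$ is the Euclidean norm.

**Theorem 1.2.** *Let $n\ge2$, $R>0$, and let $r,r'$ be nonzero integer classes. Suppose that $r\cdot z\ge0$ implies $r'\cdot z\ge0$ for all $z\in\mathbb Z^n$ with $|z|\le R$. Then*
$$\Delta W_r\le\Delta W_{r'}+5^{n+2}\Lambda/R.\tag{1.1}$$
*Hence there is a unique continuous function $\Delta W$ on $\mathcal O$ with $\Delta W(\sigma_r)=\Delta W_r$, and*
$$|\Delta W(\sigma)-\Delta W(\sigma')|\le5^{n+2}\Lambda\,d(\sigma,\sigma').\tag{1.2}$$
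*The modulus is optimal. For every integer $q\ge2$ there are a smooth metric with $\Lambda\le2$ and primitive classes $r,r'$ such that $d(\sigma_r,\sigma_{r'})\le1/q$ and $\Delta W_r-\Delta W_{r'}\ge c_n/q$, where $c_n>0$.*

**Corollary 1.3.** *For any $\alpha\ne0$, the limits of $\Delta W_{r_k}$ along sequences $r_k\to\alpha$ are exactly the numbers $\Delta W(\sigma)$ with $\sigma$ over $\alpha$. The largest is $\Delta W(\sigma_\alpha)$. If $\alpha$ is totally irrational, then $\Delta W_\alpha=\lim_{r\to\alpha}\Delta W_r$ exists. If moreover $|\alpha|=1$ and $|\alpha\cdot z|\ge\gamma|z|^{-\tau}$ for all $z\ne0$, then*
$$|\Delta W_r-\Delta W_\alpha|\le5^{n+2}\Lambda\left(\gamma^{-1}\Big|\frac r{|r|}-\alpha\Big|\right)^{1/(1+\tau)}.$$

We next identify $\Delta W(\sigma)$. Write $\tau_zE=E+z$. A set $E\subset\mathbb R^n$ is *$\sigma$-monotone* if $E\subset\tau_zE$ whenever $\sigma(z)\ge0$. Let $\mathcal M[\sigma]$ be the family of $\sigma$-monotone area-minimizing sets other than $\emptyset$ and $\mathbb R^n$. Their boundaries are called *leaves*. Thus $\mathcal M[\sigma_\alpha]=\mathcal M(\alpha)$, and this equals $\mathcal M_\alpha$ for totally irrational $\alpha$. The other orders over $\alpha$ admit Bangert's heteroclinic minimizers as well.

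The family $\mathcal M[\sigma]$ is totally ordered (Proposition 5.1). A *gap* is the region $G$ between consecutive members $E_0\subsetneq E_1$. Let
$$\Gamma=\sigma^{-1}(0),\qquad Y=\mathbb R^n/\Gamma.$$
We identify $\Gamma$-invariant sets with subsets of $Y$, where $G$ has finite volume. For a bounded set $A\subset G$ of finite perimeter in $Y$, put
$$F(A)=P(E_0\cup A)-P(E_0),$$
with both perimeters taken in a bounded neighborhood of $\overline A$ in $Y$.

For such a set $K$, let $b(K)$ be the infimum of $\sup_tF(A_t)$ over paths $A_t\subset K$ from $\emptyset$ to $K$. The *height* of the gap is $b(G)=\lim_jb(G\cap D_j)$, for the exhaustion $D_j$ of $Y$ described in Section 5.

**Theorem 1.4.** *For every $n\ge2$ and every order $\sigma$,*
$$\Delta W(\sigma)=\max\{b(G):G\text{ is a gap of }\mathcal M[\sigma]\},$$
*where the maximum of the empty set is $0$. Every gap has positive height. Consequently, $\Delta W(\sigma)=0$ if and only if the leaves of $\mathcal M[\sigma]$ foliate $\mathbb R^n$.*

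As in [N], a foliation is a partition into leaves. For $n\ge8$ a leaf may have a singular set of dimension at most $n-8$.

Theorems 1.2 and 1.4 contain Theorems 1.3 and 1.6 of [N], and add a rate of convergence. For rationally dependent $\alpha$ they also decide when the barrier tends to zero along *some* sequence $r_k\to\alpha$. This happens exactly when $\mathcal M[\sigma]$ is a foliation for some $\sigma$ over $\alpha$.

Finally, [N, Theorem 1.7] gives a non-minimizing minimal hypersurface in every gap when $g$ is bumpy and $\alpha$ is totally irrational. In [N, §10.2] it is conjectured that the first hypothesis is unnecessary, and the removal of the second is posed as a problem.

**Theorem 1.5.** *Let $3\le n\le7$, let $g$ be any smooth metric, and let $\sigma$ be an order not of the form $\sigma_r$ with $r\in\mathbb Z^n$. Every gap $G\subset Y$ of $\mathcal M[\sigma]$ contains a connected, complete, noncompact minimal hypersurface $\Sigma$, properly embedded in $Y$. It separates the two boundary leaves, has Morse index at most one in $Y$, and is not area-minimizing. Moreover,*
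$$\sup_j\big(\mathcal H^{n-1}(\Sigma\cap D_j)-P(E_0;D_j)\big)<\infty.$$

This applies to the gaps of $\mathcal M(\alpha)$ for every $\alpha$ that is not a multiple of an integer class.

### 1.1. Related work

For twist maps, convergence of the barrier is due to Mather [M1]. He also found a modulus of continuity for the Peierls barrier on the space of rotation symbols [M2]; see [MR] for recurrence relations. The space $\mathcal O$ plays the role of the rotation symbols, and its topology is the one used for orderings of groups by Sikora [Sik]. The examples of [MNS, N2] show that $\Delta W$ can vanish identically for a nonflat metric.

From [N] we take the use of integer-valued potentials, the cutting of a finite-volume region along walls of small area, and the argument that gaps have positive height. The main new tool is Lemma 3.2, which compares cycles in *different* homology classes without a compactness argument. It resembles translation submodularity in discrete convex analysis [Mu].

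Monotone heat flows have been used to find critical points in lattice models and semilinear equations [LV, BR]. We combine this method with the Allen–Cahn approach to minimal hypersurfaces [Gu].

### 1.2. Plan of the paper

Section 2 fixes notation and recalls known facts. Section 3 contains the exchange lemma, and Section 4 deduces Theorem 1.2 and Corollary 1.3. Section 5 describes $\mathcal M[\sigma]$, and Section 6 proves Theorem 1.4. Theorem 1.5 is proved in Section 7. Section 8 lists what remains open.

## 2. Sweep-outs and area-minimizing sets

Balls and distances are Euclidean. Volume $|A|$, perimeter $P$ and $\mathcal H^{n-1}$ refer to $g$. Sets are identified up to null sets, and $\pi$ denotes projection to $\mathbb T^n$. If $h$ is $1$-Lipschitz, then $|\nabla h|_g$ is bounded by the integrand defining $\Lambda$.

### 2.1. The width of an integer class

Let $X_r$ be the set of $u\in BV_{\rm loc}(\mathbb R^n;\mathbb Z)$ with $u(x+z)=u(x)-r\cdot z$. Integral cycles in the class $r$ lift exactly to the boundaries of these functions. The mass is $\mathbf M(u)=|Du|_g(\mathbb T^n)$, and $S(r)=\min_{X_r}\mathbf M$; see [N, §§4, 7].

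A *path* of functions or sets is an $L^1_{\rm loc}$-continuous family $f_t$ with no concentration of mass:
$$\lim_{\rho\to0}\sup_{t,x}|Df_t|(B_\rho(x))=0.$$
Finite unions, intersections and concatenations of paths of sets are paths. By the Almgren isomorphism, an $r$-sweep-out lifts to a path $u_t\in X_r$, $t\in\mathbb R$, with $u_{t+1}=u_t+1$, and conversely. Thus $\omega(r)=\inf\sup_t\mathbf M(u_t)$.

For a bounded set $K$ of finite perimeter, the family $K\cap\{u_t\ge1\}$ extends to a path on $[-\infty,\infty]$ from $\emptyset$ to $K$. Indeed, the $u_t$ with $0\le t\le1$ are bounded in $L^1(K)$.

### 2.2. Minimizing sets

A set of locally finite perimeter is *minimizing* if compactly supported changes do not decrease its perimeter. It is *Birkhoff* if its integer translates are totally ordered by inclusion. Every $\sigma$-monotone set of locally finite perimeter is Birkhoff. We use the following facts, valid in all dimensions.

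**(M1)** [Mag, CL] A minimizing set has an open representative $E$. Its boundary is smooth outside a set of dimension at most $n-8$. For $x\in\partial E$ and $\rho>0$, both $E$ and its complement have volume at least $c\rho^n$ in $B_\rho(x)$, and $P(E;B_\rho(x))$ is comparable to $\rho^{n-1}$. A sequence of sets that minimize in each ball up to an error tending to zero subconverges to a minimizing set. For exact minimizers, the boundaries converge locally in the Hausdorff sense.

**(M2)** [Sim] If two nested sets minimize in small balls and their boundaries meet, then the boundary components through the common point coincide.

**(M3)** [CL; CGN, §4] A minimizing Birkhoff set $E\ne\emptyset,\mathbb R^n$ contains a half-space and is contained in a parallel one. The sets $E$, $\mathbb R^n\setminus\overline E$ and $\partial E$ are connected.

If $E$ is $\sigma$-monotone, then $\sigma$ lies over the outer normal of these half-spaces.

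## 3. An exchange lemma

### 3.1. The cost of adding a set

Fix countably many integer-valued $BV_{\rm loc}$ functions. At $\mathcal H^{n-1}$-almost every point of the union of their jump sets, there is a hyperplane on whose two sides all of them have traces. We call the sides $p$ and $q$, and write $f(p)$, $p\in E$, and so on. Inequalities between perimeters can then be checked on the pair $p,q$.

For a Birkhoff set $E$, write $p<_Eq$ if some translate of $E$ contains $p$ but not $q$. This relation is periodic, and it excludes $q<_Ep$. Put
$$\psi_E(f)=\begin{cases}f(p)-f(q)&\text{if }p<_Eq,\\ |f(p)-f(q)|&\text{if no translate of $E$ separates $p$ and $q$.}\end{cases}$$
For bounded $f\in BV(\mathbb T^n;\mathbb Z)$ and sets $Z\subset\mathbb T^n$ of finite perimeter, define
$$\delta_E(f)=\int_{\mathbb T^n}\psi_E(f)\,d\mathcal H^{n-1},\qquad\delta_E(Z)=\delta_E(1_Z),\qquad\eta(E)=-\inf_Z\delta_E(Z)\ge0.$$

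**Lemma 3.1.** *Let $E$ be Birkhoff.*

*(a) The functional $\delta_E$ is subadditive, and $\delta_E(f)=\sum_\ell\delta_E(\{f\ge\ell\})$. In particular,*
$$\delta_E(A\cap B)+\delta_E(A\cup B)\le\delta_E(A)+\delta_E(B).$$

*(b) If $u\in X_r$ and $E=\{u\ge1\}$, then $\mathbf M(u+1_Z)\le\mathbf M(u)+\delta_E(Z)$. Hence $\eta(E)\le\mathbf M(u)-S(r)$.*

*(c) If $E$ is minimizing, then $\eta(E)=0$.*

*(d) Let $E$ be invariant under a sublattice $\Gamma$, possibly $\{0\}$, and let $U\subset\mathbb R^n/\Gamma$ be bounded and open. If $E'\triangle E\Subset U$, then $P(E;U)\le P(E';U)+C(U)\eta(E)$.*

*Proof.* Part (a) holds pointwise for $\psi_E$. For (b), note that $p<_Eq$ implies $u(p)-u(q)\ge1$. Adding $1_Z$ then changes $|u(p)-u(q)|$ by exactly $\psi_E(1_Z)$. At other points use the triangle inequality.

For (c), fix a finite set $I\subset\mathbb Z^n$. Define $\delta^I$ like $\delta_E$, using only the translates indexed by $I$. Let $v$ be the sum of the $1_{\tau_zE}$ over $z\in I+\{0,\dots,L-1\}^n$. Its level sets are minimizing. By the coarea formula, adding the indicator of $\pi^{-1}Z\cap[0,L)^n$ cannot decrease its total variation. The change is at most $L^n\delta^I(Z)+O(L^{n-1})$. So $\delta^I(Z)\ge0$, and we let $I\uparrow\mathbb Z^n$ by dominated convergence.

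For (d), put $f=1_{E'}-1_E$ and $\bar f=\sum_{z\in\mathbb Z^n/\Gamma}f(\cdot+z)$. Then $|\bar f|\le m$ for some $m=m(U)$. Pointwise,
$$\psi_E(f)\le|1_{E'}(p)-1_{E'}(q)|-|1_E(p)-1_E(q)|.$$
Therefore $-2m\eta(E)\le\delta_E(\bar f)\le\int_U\psi_E(f)\le P(E';U)-P(E;U)$. ∎

Thus a Birkhoff set is minimizing exactly when $\eta(E)=0$, and it then minimizes in every quotient to which it descends. For such a set,
$$\delta_E(A\cap B),\ \delta_E(A\cup B)\le\delta_E(A)+\delta_E(B).\tag{3.1}$$

### 3.2. Exchange and interpolation

The next lemma assumes no relation between the directions of the two sets.

**Lemma 3.2 (exchange).** *Let $E,E'$ be Birkhoff, $c\in\mathbb R^n$ and $R>0$. For some $\rho\in(R,2R)$, the set*
$$Z=\pi\big((E'\setminus E)\cap B_\rho(c)\big)$$
*satisfies $\psi_E(1_Z)+\psi_{E'}(1_{Z^c})\le0$ outside a set of $\mathcal H^{n-1}$-measure at most $\Lambda/R$. In particular,*
$$\delta_E(Z)\le\eta(E')+2\Lambda/R.\tag{3.2}$$

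*Proof.* Represent $K=E'\setminus E$ by its points of density one. If the orbit of $x\in[0,1)^n$ meets $K\cap B_{2R}(c)$, let $h(x)$ be the distance from $c$ to $K\cap(x+\mathbb Z^n)$. On each piece of a finite Borel partition, $h(x)=|x+z-c|$ for a fixed $z$. Apply the coarea formula on each piece and sum:
$$\int_R^{2R}\mathcal H^{n-1}(\{h=\rho\})\,d\rho\le\Lambda.$$
Choose $\rho$ with $\mathcal H^{n-1}(\{h=\rho\})\le\Lambda/R$ and $\mathcal H^{n-1}(\partial B_\rho(c)\cap\partial^*K)=0$.

Consider a point $x$ with sides $p\in Z$ and $q\notin Z$. For some $z$ we have $p+z\in K\cap B_\rho(c)$.

Suppose that $x+z$ lies on the sphere. Outside a null set it is then a density point of $K$, so $h(x)\le\rho$. Strict inequality would give $q\in Z$. Hence $h(x)=\rho$, and $x$ belongs to the exceptional set.

Otherwise $x+z$ lies in the open ball, so $q+z\notin K$. If $q+z\in E$, then $q<_Ep$ and $\psi_E(1_Z)=-1$. If $q+z\notin E'$, then $p<_{E'}q$ and $\psi_{E'}(1_{Z^c})=-1$. Each term is at most $1$, which proves the first assertion.

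Integration gives $\delta_E(Z)+\delta_{E'}(Z^c)\le2\Lambda/R$, and hence (3.2). ∎

**Corollary 3.3.** *Let $E,E'$ be Birkhoff, with $E$ minimizing. Let $K\subset B_R(c)\setminus E$ have finite perimeter. Suppose that*
$$x\in K,\quad|z|\le3R,\quad x+z\in E'\setminus E\quad\Longrightarrow\quad x\in E'.$$
*Then $\delta_E(\pi(K\cap E'))\le\delta_E(\pi K)+\eta(E')+2\Lambda/R$.*

*Proof.* The hypothesis gives $\pi(K\cap E')=\pi K\cap Z$. Apply (3.1) and (3.2). ∎

The radius $\rho$ depends on $E'$, but the set $\pi(K\cap E')$ does not involve $\rho$. The corollary can therefore be applied to every slice of a sweep-out without losing continuity.

**Lemma 3.4 (interpolation).** *Let $E$ be Birkhoff and minimizing, and let $A\subset B\subset\mathbb T^n$ have finite perimeter. There is an increasing path from $A$ to $B$ along which*
$$\delta_E\le\delta_E(A)+\delta_E(B)+C(g)|B\setminus A|^{1-1/n}.$$

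*Proof.* Let $Q$ have finite perimeter. Checking the two sides gives
$$\delta_E(A\cup(B\cap Q))+\delta_E(A\cup(B\setminus Q))\le\delta_E(A)+\delta_E(B)+2\mathcal H^{n-1}\big(\partial^*Q\cap(B\setminus A)^{(1)}\big),$$
where $(1)$ denotes points of density one. Indeed, the $\psi_E$-integrands have the same sum unless both sides lie in $B\setminus A$ and $Q$ separates them. Both terms on the left are nonnegative.

We may assume $|B\setminus A|>0$. Take an integer $m$ comparable to $|B\setminus A|^{-1/n}$. By averaging, some translate of the grid of side $1/m$ has area at most $Cm|B\setminus A|$ in $(B\setminus A)^{(1)}$. Let $Q_t$ fill the cubes one at a time by a moving face, whose area is at most $Cm^{1-n}$. Then $A\cup(B\cap Q_t)$ is the required path. ∎

### 3.3. Layers

Let $E_0\subsetneq E_1$ belong to $\mathcal M[\sigma]$. We call $G=E_1\setminus\overline{E_0}$ a *layer* if
$$E_1\subset\tau_zE_0\quad\text{whenever }\sigma(z)>0.$$
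A layer, viewed in $Y$, projects injectively to $\mathbb T^n$. Every $\Gamma$-invariant set between $E_0$ and $E_1$ is then $\sigma$-monotone. Define $F$ as in the introduction.

**Lemma 3.5.** *Let $G$ be a layer, and let $A\subset G$ be bounded and of finite perimeter in $Y$. Then*
$$F(A)=\delta_{E_0}(\pi A),\qquad\eta(E_0\cup A)\le F(A).\tag{3.3}$$
*If $D\subset Y$ is bounded and open, with $\mathcal H^{n-1}(\partial D)<\infty$ and $\mathcal H^{n-1}(\partial D\cap\partial G)=0$, then*
$$F(G\cap D)\le2\mathcal H^{n-1}(G\cap\partial D).\tag{3.4}$$

*Proof.* Suppose that $p\in A$ and $q\notin A$. By the layer property, $q<_{E_0}p$ holds exactly when $q\in E_0$. Hence $F(A)=\int_Y\psi_{E_0}(1_A)$.

Where a translate of $E_0$ separates $p$ and $q$, the function $\psi_{E_0}$ is linear. Elsewhere, at most one translate of $G$ contains either side. In both cases $\psi_{E_0}$ is additive over the translates of $1_A$. This gives the equality in (3.3).

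For the inequality, let $a=1_{\pi A}$ and $f=1_Z$. We claim that
$$\psi_{E_0\cup A}(f)\ge\psi_{E_0}(f+a)-\psi_{E_0}(a).$$
The translates of $E_0$ and $E_0\cup A$ together form a chain. There are three cases.

- If $p<_{E_0}q$, the right side is $f(p)-f(q)$. The left side is this number or its absolute value.
- If neither family separates $p$ and $q$, the claim is the triangle inequality.
- If only the second family separates them, say $p<_{E_0\cup A}q$, then $a(p)=1$ and $a(q)=0$. Both sides equal $f(p)-f(q)$.

Integrating, and using $\delta_{E_0}\ge0$, gives $\delta_{E_0\cup A}(Z)\ge-F(A)$.

Finally, put $w=\mathcal H^{n-1}(G\cap\partial D)$. We have $F(G\cap D)\le P(E_1;D)-P(E_0;D)+w$. Since $E_1$ minimizes in $Y$, also $P(E_1;D)\le P(E_0;D)+w$. ∎

## 4. Continuity of the energy barrier

Let $r$ be primitive, let $u\in X_r$ have mass $S(r)$, and put $E=\{u\ge1\}$. By Lemma 3.1, $E$ is minimizing. The set $G=\{u=0\}$ is a layer for $\sigma_r$. It is bounded in $Y$ by (M3), and it projects bijectively onto $\mathbb T^n$ up to null sets. Put $\kappa=(4\cdot5^n+2)\Lambda$.

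**Lemma 4.1.** *For each $R>0$ there are bounded sets $K_1,\dots,K_N\subset\mathbb R^n$ of finite perimeter whose projections cover $\mathbb T^n$, with the following property. Put*
$$\Theta_i(E')=\pi K_1\cup\dots\cup\pi K_{i-1}\cup\pi(K_i\cap E').$$
*If $E'$ is Birkhoff and $E'\subset\tau_zE'$ whenever $|z|\le3R$ and $r\cdot z\ge0$, then*
$$\delta_E(\Theta_i(E'))\le\eta(E')+\kappa/R.\tag{4.1}$$

*Proof.* Choose a maximal $R/2$-separated set $c_1,\dots,c_N$ in $G\subset Y$. Lifting to $\mathbb R^n$ and comparing volumes shows that each point of $Y$ is within distance $R$ of at most $5^n$ centers. By the coarea formula there is $\rho\in(R/2,R)$ for which (3.4) applies and
$$\sum_i\mathcal H^{n-1}\big(G\cap\{\operatorname{dist}_Y(\cdot,c_i)=\rho\}\big)\le2\cdot5^n\Lambda/R.$$
Lift the centers and set $K_i=\{u=0\}\cap B_\rho(c_i)$. Lemma 3.5 gives $\sum_i\delta_E(\pi K_i)\le4\cdot5^n\Lambda/R$.

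If $x\in K_i$ and $x+z\notin E$, then $r\cdot z\ge0$. So Corollary 3.3 applies to $K_i$. Together with (3.1), it gives (4.1). ∎

*Proof of Theorem 1.2.* First let $r$ be primitive. Let $u'_t$ be an $r'$-sweep-out and $E'_t=\{u'_t\ge1\}$. By hypothesis, Lemma 4.1 applies to every $E'_t$, with $R/3$ in place of $R$.

The paths $t\mapsto\Theta_i(E'_t)$, for $i=1,\dots,N$, concatenate to a path $Z_s$ from $\emptyset$ to $\mathbb T^n$. Hence $u+1_{Z_s}$ defines an $r$-sweep-out. By Lemma 3.1(b),
$$\mathbf M(u+1_{Z_s})-S(r)\le\sup_t\mathbf M(u'_t)-S(r')+3\kappa/R.$$
Since $3\kappa\le5^{n+2}\Lambda$, this proves (1.1) for primitive $r$.

Taking $r'=kr$ with $k\ge1$ and letting $R\to\infty$ gives $\Delta W_r\le\Delta W_{kr}$. Adding $(k-1)u$ to an $r$-sweep-out gives the opposite inequality. So (1.1) holds for all $r$. Applying it in both directions proves (1.2) for integer classes, and the extension to $\mathcal O$ follows by density.

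For optimality, take $r=(1,q,0,\dots,0)$ and $r'=(1,q+1,0,\dots,0)$. Their orders agree for $|z|<q$. Let $a$ be smooth and $1$-periodic, with $1\le a\le2$, $a(0)=1$, and $a=2$ on $[1/4,3/4]$. Set
$$g=a(r\cdot x)^{2/(n-1)}g_{\rm flat}.$$
Then $\Lambda\le2$.

Translations along $w=(q,-1,0,\dots,0)$ are isometries, and $r'\cdot w=-1$. Translating a minimizer along $w$, as in [N, Example 7.5], shows that $\Delta W_{r'}=0$.

Let $Q\subset\{1/4<r\cdot x<3/4\}$ be a box with edges $w,\ r/(2|r|^2),\ e_3,\dots,e_n$. It projects injectively and has Euclidean volume $1/2$. In terms of the Euclidean total variation, every $v\in X_r$ satisfies
$$\mathbf M(v)=\int_{\mathbb T^n}a\,|Dv|\ge|r|+|Dv|(Q).$$
The function $\lfloor-r\cdot x\rfloor$ shows that $S(r)=|r|$. In any $r$-sweep-out, some set $\{u_t\ge1\}$ fills half of $Q$. The Poincaré inequality on $Q$ then gives $1/4\le C_n|r|\,|Du_t|(Q)$. Therefore $\Delta W_r\ge c_n/q$. ∎

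*Proof of Corollary 1.3.* Suppose that $\sigma_{r_k}\to\sigma$. Then $\sigma$ lies over every limit direction of $r_k$. So $r_k\to\alpha$ if and only if $\sigma$ lies over $\alpha$. Compactness of $\mathcal O$ gives the first assertion.

If $\sigma$ lies over $\alpha$, then $\sigma(z)\ge0$ implies $\sigma_\alpha(z)\ge0$. Approximating both orders in (1.1) gives $\Delta W(\sigma)\le\Delta W(\sigma_\alpha)$.

If $\alpha$ is totally irrational, then $\sigma_\alpha$ is the only order over $\alpha$. Finally, $\sigma_r(z)=\sigma_\alpha(z)$ whenever $|r/|r|-\alpha|\,|z|<\gamma|z|^{-\tau}$. The last estimate follows from (1.2). ∎

## 5. The lamination of an order

The following ordering property goes back to Bangert [B]; see also [N, §4]. The exchange lemma gives a short proof in all dimensions.

**Proposition 5.1.** *The family $\mathcal M[\sigma]$ is totally ordered, and distinct leaves are disjoint.*

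*Proof.* Let $E,E'\in\mathcal M[\sigma]$ and $H=E\cup E'$. We show that $H$ minimizes in each ball $B$ of radius $1/4$.

Let $H'\subset H$ agree with $H$ outside a compact subset of $B$. Submodularity and the minimality of $E$ and $E'$ give
$$P(H;B)\le P(H'\cup E;B)\le P(H';B).$$

Next let $N\Subset B$ be disjoint from $H$. Take $Z$ from Lemma 3.2, with $c$ the center of $B$ and $R>1$. Inside $B$, the set $Z$ contains $E'\setminus E$. It misses $E\setminus E'$, because by $\sigma$-monotonicity no orbit meets both differences. We have
$$0\le\delta_E(N\cup Z)+\delta_{E'}(N\cup Z^c).$$

Points with neither side in $N$ contribute at most $2\Lambda/R$. Points with both sides in $N$ contribute nothing. If $p\in N$ and $q\notin N$, exactly one of the two sets jumps, so the integrand is at most $1$. If also $q\in H$, the integrand is $-1$: in this case $q\notin Z$ forces $q\in E$, and $q\in Z$ forces $q\in E'$. Hence
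$$0\le P(H\cup N;B)-P(H;B)+2\Lambda/R.$$
Let $R\to\infty$. The two one-sided inequalities and submodularity show that $H$ minimizes in $B$.

By (M3), $E\cap E'\ne\emptyset$ and $\partial H\ne\emptyset$. Say that $\partial H$ meets $\partial E$. By (M2) it contains $\partial E$, so $E'$ misses $\partial E$. Since $E'$ is connected, $E'\subset E$. Disjointness follows from (M2) and (M3). ∎

**Lemma 5.2.** *The family $\mathcal M[\sigma]$ is nonempty, and each of its gaps is a layer. Its leaves cover $\mathbb R^n$ if and only if there is no gap.*

*Proof.* Fix a ball $B$ and $z$ with $\sigma(z)>0$. Choose primitive $r_k$ with $\sigma_{r_k}\to\sigma$, and minimizers $u_k\in X_{r_k}$. Let $\ell_k$ be an integer median of $u_k$ on $B$. For large $k$ we have $r_k\cdot z\ge1$. Thus $\{u_k\ge\ell_k\}$ contains at least half of $B$ and misses at least half of $\tau_zB$. A subsequential limit $L\in\mathcal M[\sigma]$ has the same two properties.

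Let $E_0\subsetneq E_1$ bound a gap $G$. By Proposition 5.1, either $\tau_zE_0\supset E_1$ or $\tau_zE_0=E_0$. In the second case $\tau_z$ also fixes the successor $E_1$, so $\tau_zG=G$. Taking $B\subset G$ above, we find $L$ strictly between $E_0$ and $E_1$. This is a contradiction, so $G$ is a layer.

If $x$ lies on no leaf, then (M1) and (M3) give a largest member of $\mathcal M[\sigma]$ omitting $x$ and a smallest one containing $x$. These bound a gap. The converse is clear. ∎

Fix a gap $G$. It has finite volume in $Y$. By the coarea formula we can choose increasing sets
$$D_j=\{x\in Y:\operatorname{dist}(x,\operatorname{span}\Gamma)<\rho_j\},\qquad\rho_j\to\infty,$$
to which (3.4) applies, with $1\ge w_j:=\mathcal H^{n-1}(G\cap\partial D_j)\to0$. Then $F(G\cap D_j)\le2w_j$.

If $K\subset K'$, intersecting a path with $K$ and using (3.1) gives $b(K)\le b(K')+F(K)$. Hence $\lim_jb(G\cap D_j)$ exists and is independent of the exhaustion. By Lemma 3.4,
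$$b(G)\le C|G|^{1-1/n}.\tag{5.1}$$

The next lemma corresponds to [N, Proposition 9.1].

**Lemma 5.3.** *If $A_k\subset G$ and $F(A_k)\to0$, then a subsequence converges in $L^1(Y)$ to $\emptyset$ or to $G$. Hence for each ball $B\Subset G$ there is $c_0>0$ such that*
$$|A\cap B|=\tfrac12|B|\quad\Longrightarrow\quad F(A)\ge c_0.$$
*In particular, $b(G)>0$.*

*Proof.* By (3.3), Lemma 3.1(d) and (M1), the sets $E_0\cup A_k$ subconverge to a $\sigma$-monotone minimizing set between $E_0$ and $E_1$. It must be one of these two. The convergence holds in $L^1(Y)$ because $|G|<\infty$. The other assertions follow, since each path from $\emptyset$ to $G\cap D_j\supset B$ bisects $B$ at some time. ∎

## 6. Necessary and sufficient condition for minimal foliation

*Proof of Theorem 1.4.* Let $b^*$ be the supremum of the heights. Gaps that are not translates of one another have disjoint projections. By (5.1), the supremum is attained if there is a gap. In view of Lemmas 5.2 and 5.3, it remains to prove $\Delta W(\sigma)=b^*$.

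*Lower bound.* Fix a gap $G$ and $K=G\cap D_j$. For large $R$, the part $\widehat K$ of its lift lying in $B_R(0)$ projects onto $K$. Choose $r$ with $\sigma_r(z)=\sigma(z)$ for $|z|\le3R$. Let $u_t$ be an $r$-sweep-out and $E'_t=\{u_t\ge1\}$.

If $x\in G$ and $x+z\notin E_0$, the layer property gives $\sigma(z)\ge0$. So Corollary 3.3 applies to $E_0$, $E'_t$ and $\widehat K$. The images of $\widehat K\cap E'_t$ in $Y$ form a path from $\emptyset$ to $K$. By (3.3),
$$b(K)\le2w_j+\Delta W_r+2\Lambda/R.$$
Letting $R\to\infty$ and then $j\to\infty$ gives $b(G)\le\Delta W(\sigma)$.

*Upper bound.* Choose a primitive $r$ with $\sigma_r(z)=\sigma(z)$ for $|z|\le3R$, and use the notation of Lemma 4.1. Inequality (4.1) holds for every $\sigma$-monotone set $E'$ of locally finite perimeter.

Fix $i$ and $\epsilon>0$. There is a finite chain $L_0\subset\dots\subset L_m$ in $\mathcal M[\sigma]$ such that:

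- $K_i\cap L_0=\emptyset$ and $K_i\subset L_m$;
- each successive pair either bounds a gap or satisfies $|K_i\cap(L_{k+1}\setminus L_k)|\le\epsilon$.

Indeed, (M3) provides the two endpoints. The continuous, strictly increasing function $L\mapsto\int_Le^{-|x|}$ maps the members between them onto a compact subset of $\mathbb R$. Its complementary intervals correspond to gaps.

For a pair of the second kind, join $\Theta_i(L_k)$ to $\Theta_i(L_{k+1})$ by Lemma 3.4.

For a pair bounding a gap $G$, choose $K=G\cap D_j$ with $F(K)\le\epsilon$ and $|G\setminus K|\le\epsilon$, together with a path $A_t$ from $\emptyset$ to $K$ on which $F\le b^*+\epsilon$. Follow the path $\Theta_i(L_k\cup A_t)$. By (3.3) and (4.1), it has $\delta_E\le b^*+\epsilon+\kappa/R$. Then join its endpoint to $\Theta_i(L_{k+1})$ by Lemma 3.4.

Concatenating over $k$ and $i$ gives a path from $\emptyset$ to $\mathbb T^n$. Lemma 3.1(b) yields
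$$\Delta W_r\le b^*+2\kappa/R+\epsilon+C\epsilon^{1-1/n}.$$
Let $\epsilon\to0$ and then $R\to\infty$. ∎

## 7. Minimal hypersurface inside the gap

We now prove Theorem 1.5, working in $Y$. The difficulty is that a min-max limit might consist only of a boundary leaf and closed minimal hypersurfaces. We shall show that a monotone flow cannot connect such a limit containing one boundary leaf to such a limit containing the other. Morse theory will nevertheless force such a connection.

Put $\Sigma_i=\partial E_i$. The lattice $\Gamma$ has rank at most $n-2$, since otherwise $\sigma=\sigma_r$ for an integer class $r$. So $Y$ has one end. By (M1) and (M3), each $\Sigma_i$ is smooth, connected and noncompact, and has infinite area.

Choose $\partial D_j$ transverse to both leaves, and put $a_j=P(E_0;D_j)$. If $E_0\subset A\subset E_1$ and $k<j$, comparison with $E_0$ gives
$$P(A;D_k)\ge a_k-w_k,\qquad P(A;D_j\setminus\overline{D_k})\ge a_j-a_k-w_j-w_k.\tag{7.1}$$

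### 7.1. The Allen–Cahn equation

Let $\Psi$ be smooth and even, with $\Psi(s)=(1-s^2)^2/4$ on $[-2,2]$. Assume that $\Psi'>0$ on $(1,\infty)$ and that $\Psi$ is quadratic near infinity. Put
$$e(v)=\frac1{c_\Psi}\Big(\frac\varepsilon2|\nabla v|_g^2+\frac{\Psi(v)}\varepsilon\Big),\qquad c_\Psi=\int_{-1}^1\sqrt{2\Psi},\qquad J(v)=\int_{D_j}e(v)\,dV_g.$$
A *solution* satisfies $-\varepsilon\Delta v+\Psi'(v)/\varepsilon=0$. A *subsolution* satisfies the same relation with $\le$. We write $v\to A$ when $v\to2\cdot1_A-1$ in $L^1_{\rm loc}$.

On $\partial D_j$ we prescribe the standard transition profile across $\Sigma_0$, positive in $E_0$ and with values in $(-1,1)$. Solutions then satisfy $|v|<1$.

After an arbitrarily small change of the boundary values, all solutions are nondegenerate. Indeed, by unique continuation the linearized operator with free boundary values is surjective. So the solutions form a Banach manifold on which the trace map is proper and Fredholm of index zero. The Sard–Smale theorem applies.

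We use two known results.

**(A1)** [ORS] For fixed $j$ and $\varepsilon\to0$, families with bounded $J$ are precompact in $L^1$. With the prescribed boundary values, $J$ Gamma-converges to $P(A;\overline{D_j})$, defined on sets equal to $E_0$ outside $D_j$. The compactness and the lower semicontinuity also hold on open subsets, without boundary conditions.

**(A2)** [HT, TW, Gu, Ga] Consider solutions with $\varepsilon\to0$, $|v|\le1$, locally bounded energy and index at most one. Along a subsequence, $e(v)\,dV_g$ converges to the weight of a stationary integral varifold $V$. Off its support, $v\to\pm1$ locally uniformly. Conversely, $V$ vanishes on any open set where $|v|\to1$ locally uniformly. For $3\le n\le7$, the support is a smooth embedded minimal hypersurface of index at most one.

The statements in [Gu, Ga] are formulated on closed manifolds. Their proofs, like those in [HT, TW], are local, and we use them only in the interior.

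### 7.2. Step 1: two stable solutions

Fix a ball $B\Subset G$, with the constant $c_0$ of Lemma 5.3. Take $j$ so large that $B\Subset D_j$ and $2w_j<c_0$. Let $m_0$ minimize $J$, and let $m_1$ minimize $J$ subject to $\int_Bv\ge0$. Replacing them by their minimum and maximum, we may assume $m_0\le m_1$.

By (M2), a minimizing set that agrees with $E_i$ outside a compact set equals $E_i$. To see this, apply (M2) to its union and intersection with $E_i$, and compare areas. Hence $m_0\to E_0$ as $\varepsilon\to0$, with convergence of energy.

Let $A$ be a subsequential limit of $m_1$. By (A1),
$$P(A;\overline{D_j})\le\limsup J(m_1)\le\inf\{P(A';\overline{D_j}):|A'\cap B|>\tfrac12|B|\}\le a_j+2w_j,$$
where the competitors agree with $E_0$ outside $D_j$.

Truncating $A$ between $E_0$ and $E_1$ does not increase perimeter. So Lemma 5.3 excludes $|A\cap B|=|B|/2$. Therefore $A$ attains the infimum, the energy converges, and the constraint on $m_1$ is inactive for small $\varepsilon$.

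Since $A\cap E_1$ is a competitor, submodularity shows that $A\cup E_1$ is minimizing. Thus $E_0\subset A\subset E_1$. Also $F(A\setminus E_0)\le2w_j$, so these sets $A$ converge to $E_1$ as $j\to\infty$, by Lemma 5.3.

Both $m_0$ and $m_1$ are therefore strictly stable solutions. By (A2), inside $D_j$ they tend locally uniformly to $1$ on $E_0$ and to $-1$ off $\overline{E_1}$.

### 7.3. Step 2: a path with bounded excess

We claim that for small $\varepsilon$ there is an $H^1$-continuous family from $m_0$ to $m_1$, with the prescribed boundary values, on which
$$J<a_j+C_0,\tag{7.2}$$
where $C_0$ is independent of $j$.

Let $0\le\theta\le1$ with $|\nabla\theta|\le1/\varepsilon$, and put $v_\theta=m_0+\theta(m_1-m_0)$. Since $\sqrt\Psi$ is Lipschitz,
$$e(v_\theta)\le Ch,\qquad h=e(m_0)+e(m_1)+(m_1-m_0)^2/\varepsilon.$$
By averaging, translate the grid of side $1/2$ so that the $\varepsilon$-neighborhood $L$ of its faces satisfies $\int_{L\cap D_j}h\le C\varepsilon\int_{D_j}h$. For small $\varepsilon$ this is at most $C(|G|+1)$.

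List the cubes meeting $\overline{D_j}$ as $Q_1,Q_2,\dots$, and choose $x_i\in Q_i$. Set $\theta_0=0$ and
$$\theta_i=\big(1-\operatorname{dist}(\cdot,Q_1\cup\dots\cup Q_i)/\varepsilon\big)_+.$$
Join $\theta_{i-1}$ to $\theta_i$ by
$$\max\big\{\theta_{i-1},\min\{\theta_i,(t-\operatorname{dist}(\cdot,x_i))/\varepsilon\}\big\},\qquad0\le t\le n.$$

Each function $\theta$ in this family is locally $0$ or $1$, except on $L$ and on one spherical shell. The shell has volume at most $C\varepsilon$ and lies in a ball of radius $n$. In such balls, $m_0$ and $m_1$ have uniformly bounded energy for small $\varepsilon$. Indeed, their energy measures converge to the perimeter measures of sets that minimize up to the error $2w_j$. So the integral of $h$ over the shell is also bounded.

It follows that
$$J(v_\theta)+J(v_{1-\theta})\le J(m_0)+J(m_1)+C.$$
Since $J(v_{1-\theta})\ge J(m_0)$, this proves (7.2).

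Now choose $\varepsilon=\varepsilon_j\to0$ so rapidly that:

- $m_0\to E_0$ and $m_1\to E_1$, locally uniformly off $\overline G$;
- $\int_{D_j}(m_1-m_0)\le2|G|+1$;
- whenever $m_0\le v\le m_1$ and $J(v)\le a_j+C_0$, we have
$$\int_{D_k}e(v)\le a_k+C_1\quad\text{for all }k<j,\qquad C_1=C_0+3.\tag{7.3}$$

The last requirement can be met by (A1) and the second inequality in (7.1).

### 7.4. Step 3: monotone connections

Call a solution $v$ *admissible* if $m_0\le v\le m_1$, $J(v)<a_j+C_0$, and its index is at most one.

**Lemma 7.1.** *To each admissible solution $s$ of index one there correspond stable admissible solutions $s^-<s<s^+$. The solution $s$ is joined to $s^+$ by an increasing family of subsolutions, and to $s^-$ by a decreasing family of supersolutions. These families are continuous in $C^0$ and have energy at most $J(s)$. In the graph with edges $\{s^-,s^+\}$, the vertices $m_0$ and $m_1$ are connected.*

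*Proof.* We first confine all solutions to $[m_0,m_1]$. Put $\beta(t)=t_+^2/(1+t_+)$, and add
$$\lambda\big(\beta(v-m_1)-\beta(m_0-v)\big)$$
to the left side of the equation.

By strict stability there is $\phi>0$ on $\overline{D_j}$ with $-\varepsilon\Delta\phi+\Psi''(m_1)\phi/\varepsilon=1$. For large $\lambda$, the added term dominates the Taylor remainder of $\Psi'/\varepsilon$. So $m_1+t\phi$ is a strict supersolution for every $t>0$. Sliding $t$ down to zero shows that every solution of the modified equation lies below $m_1$. Similarly, it lies above $m_0$.

The modified functional $\widetilde J$ is $C^2$ and coercive, and satisfies the Palais–Smale condition. Its critical points are the original solutions in $[m_0,m_1]$, with unchanged Hessians. They are nondegenerate, and hence finite in number.

Let $s$ have index one, and let $\varphi>0$ be its first Dirichlet eigenfunction. For small $t>0$, the function $s+t\varphi$ is a strict subsolution with energy below $J(s)$. The heat flow starting there increases through subsolutions to a solution $s^+$.

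This limit is stable. Otherwise, subtracting a small multiple of its first eigenfunction would give a supersolution. By the Hopf lemma this supersolution would lie above the initial datum, and it would prevent convergence to $s^+$. The solution $s^-$ is defined in the same way.

By Morse theory [Ch], passing a critical point attaches to the sublevel set a cell whose dimension is the index. Components are therefore created only at stable solutions. They merge only at solutions $s$ of index one, where the components containing $s\pm t\varphi$ are joined. These components contain $s^\pm$. By induction on the critical values, the components of $\{\widetilde J<a_j+C_0\}$ correspond to those of the graph. Now apply (7.2). ∎

### 7.5. Step 4: limits of admissible solutions

From now on, assume that the conclusion of Theorem 1.5 fails for $G$.

Let $v_j$ be admissible solutions. By (7.3) and (A2), a subsequence has a limit set $A$, with $E_0\subset A\subset E_1$, and a limit varifold $V$. The support of $V$ lies in $\overline G$, and $\|V\|(D_k)\le a_k+C_1$. The boundary $\partial A$ is a union of components of $\operatorname{spt}V$.

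Lift to $\mathbb R^n$, where each component separates. A generic arc from $E_0$ to the exterior of $E_1$ crosses $\partial A$ an odd number of times. So some component separates these two connected sets. The components that do so are nested. They are finite in number, since each meets the arc. Hence each is $\Gamma$-invariant, and we obtain a connected separating component $\Sigma=\partial E$ in $Y$, with $E_0\subset E\subset E_1$.

Suppose that $\Sigma\subset G$. It is noncompact because $Y$ has one end. If $E$ were minimizing in $Y$, then $F((E\setminus E_0)\cap D_k)\le2w_k$, contrary to Lemma 5.3. By Lemma 3.1, its lift is not minimizing either. So $\Sigma$ would satisfy the theorem.

By the maximum principle, therefore, $\Sigma=\Sigma_i$ for $i=0$ or $i=1$. We call $i$ the *type* of the limit. By (7.1), the rest $T$ of $\operatorname{spt}V$ has area at most $C_1$. It is compact by the monotonicity formula. It lies in $G$ by the maximum principle, because the boundary leaves have infinite area.

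By (M1) and $|G|<\infty$, points of $G$ tending to infinity approach both $\Sigma_0$ and $\Sigma_1$. So a single component of $G\setminus T$ is adjacent to $\partial G$, and it contains all sufficiently distant points of $G$. Its complement $U$ in $G$ is compact. Thus:

- in type $0$, $v_j\to-1$ locally uniformly on $Y\setminus(\overline{E_0}\cup U)$, and the energy tends to zero locally there;
- in type $1$, $v_j\to1$ locally uniformly on $E_1\setminus U$, and the energy tends to zero locally there.

There is a ball $B'\subset G$ disjoint from every set $U$ that arises in this way. To see this, fix $x_0\in\Sigma_0$. Suppose that closed minimal hypersurfaces in $G$ of area at most $C_1$ came arbitrarily near $x_0$. A limit would be a stationary varifold of finite mass in $\overline G$ whose support contains $x_0$. By the strong maximum principle of Solomon and White [SW], its support would contain $\Sigma_0$. This is impossible for finite mass. Take $B'$ in the resulting one-sided neighborhood of $x_0$.

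For large $j$ we have $\int_{B'}m_0<0<\int_{B'}m_1$. By Lemma 7.1, some admissible $s_j$ of index one satisfies
$$\int_{B'}s_j^-\le0<\int_{B'}s_j^+.$$
Along a subsequence, $s_j^-$ has a limit of type $0$, $s_j^+$ has a limit of type $1$, and $s_j$ has a limit of one of the two types.

We assume that $s_j$ has type $0$, and let $U$ be its compact set. In the other case one uses $s_j^-$, changes the sign of the functions, and exchanges the two leaves.

### 7.6. Step 5: a monotone connection cannot change the type

Let $v_j^\tau$, $0\le\tau\le1$, be the increasing family of subsolutions from $s_j$ to $s_j^+$, parametrized proportionally to its integral. These families are uniformly Lipschitz in $L^1$. By (7.3), along a subsequence $v_j^\tau\to A_\tau$ for every $\tau$. The sets $A_\tau$ increase, and $|A_\tau\triangle A_{\tau'}|\le C|\tau-\tau'|$.

**Claim 7.2.** *Removing from $A_\tau$ a bounded set that misses $E_0$, and whose closure misses $U$, does not decrease perimeter.*

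*Proof.* We first show that every Lipschitz function $w\ge s_j$ satisfies
$$J(\max\{w,v_j^\tau\})\le J(w).\tag{7.4}$$
Let $v\le v'$ belong to the family, and suppose that $w\ge v$. The function $\zeta=(v'-w)_+$ vanishes on $\partial D_j$ and satisfies $\zeta\le v'-v$. Since $v'$ is a subsolution,
$$J(\max\{w,v'\})-J(w)=J(v')-J(v'-\zeta)\le\frac C{\varepsilon_j}\int(v'-v)^2.$$
Apply this successively along a partition of $[0,\tau]$. The total error tends to zero with the mesh, because the family is monotone and continuous in $C^0$. This proves (7.4).

Let $Q\Subset Y\setminus(\overline{E_0}\cup U)$ be a smooth open set. Take transition profiles $\chi_j\to Y\setminus Q$, equal to $1$ outside a small neighborhood of $Q$, with $J(\chi_j)\to P(Q)$. The energy of $s_j$ in that neighborhood tends to zero. Use (7.4) with $w=\max\{\chi_j,s_j\}$, and pass to the limit:
$$P(Q\setminus A_\tau)\le P(Q).\tag{7.5}$$

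This extends to every bounded $Q$ of finite perimeter with $Q\cap E_0=\emptyset$ and $\overline Q\cap U=\emptyset$. Indeed, push $Q$ slightly off $\Sigma_0$, approximate by smooth sets, and use lower semicontinuity.

To remove $Q'\subset A_\tau$, apply (7.5) to $Q=Q'\cup(N\setminus A_\tau)$, where $N$ is a small smooth neighborhood of $\overline{Q'}$. ∎

We use two standard consequences of this property. Suppose that the perimeter of a set $H$ cannot be decreased by removing sets compactly contained in an open set $\Omega$.

(i) We have $|H\cap B_\rho(x)|\ge c\rho^n$ for small balls in $\Omega$ centered on $\operatorname{spt}1_H$. This follows by removing balls and applying the isoperimetric inequality.

(ii) If $H$ lies on one side of a connected smooth minimal hypersurface in $\Omega$ and $\operatorname{spt}1_H$ touches it, then $\operatorname{spt}1_H$ contains it. Indeed, by the divergence theorem, no strictly mean-convex domain can locally contain $H$ and touch its support. The Hopf barrier argument of [SW] then applies.

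Put $H_\tau=A_\tau\setminus E_0$. Let $I$ be the set of $\tau$ for which $H_\tau$ lies in a compact subset of $G$. It is an interval. We have $0\in I$, since $H_0\subset U$. We have $1\notin I$, since $s_j^+$ has type $1$. Let $\tau^*=\sup I$.

*We show that $\tau^*\in I$.* For $\tau\in I$, the set $H_\tau$ is at positive distance from $E_0$. By Claim 7.2, removals in $\Omega=Y\setminus U$ cannot decrease the perimeter of $H_\tau$ itself. By submodularity, this property is equivalent to $P(Q\setminus H_\tau)\le P(Q)$ for all $Q\Subset\Omega$. It therefore passes to the limit $H_{\tau^*}$.

By (i) and $|G|<\infty$, the set $H_{\tau^*}$ is bounded. By (ii), its support cannot touch either of the noncompact leaves $\Sigma_0,\Sigma_1$. Hence $\tau^*\in I$, and in particular $\tau^*<1$.

*We show that $I$ extends beyond $\tau^*$.* Choose nonempty smooth open sets $N\Subset N'\Subset G$ such that $N$ contains $U$ and the support of $H_{\tau^*}$. For $\tau$ slightly larger than $\tau^*$, the volume of $A_\tau\setminus A_{\tau^*}$ is small. By (i), the support of $A_\tau$ misses $\overline{N'}\setminus N$.

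Put $H'=H_\tau\setminus N'$. For almost every radius, Claim 7.2 allows us to remove $H'\cap D_k$. We may take the exhaustion in this last step so that $\partial D_k$ carries no perimeter of $H'$. The removal gives $P(E_0\cup H';D_k)\le a_k+w_k$, and hence
$$F(H'\cap D_k)\le2w_k\to0.$$
By Lemma 5.3, $H'$ is $\emptyset$ or $G$. It misses $N'$, so it is empty. Therefore $\tau\in I$.

This contradicts the definition of $\tau^*$ and proves Theorem 1.5. ∎

## 8. Open problems

The examples showing that (1.2) is optimal have unbounded curvature as $q\to\infty$. We do not know the best modulus when the constant is allowed to depend on derivatives of $g$.

We have not shown that the hypersurface in Theorem 1.5 is unstable, or that its excess area equals $b(G)$. The proof also uses the smoothness of the boundary leaves, so that theorem remains open for $n\ge8$.
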